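\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\lab}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\hP}{\widehat{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[A short proof of the Bachman--Schleimer bound]
{Heegaard splittings of surface bundles: a short proof of the
Bachman--Schleimer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bachman and Schleimer showed that if $H$ is a strongly irreducible
Heegaard splitting of a closed surface bundle, then the monodromy
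moves some vertex of the curve complex a distance at most $-\chi(H)$.
We give a short proof, using one generic isotopy of $H$ and one Euler
characteristic count.  It needs no sweep-out, no graphic, no
no-nesting lemma, and no classification of pairs of saddles.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of D.~Bachman and
S.~Schleimer \cite[Theorem~6.1]{BS}, which relates the Heegaard
splittings of a surface bundle to the action of its monodromy on
curves.

Throughout, $F$ is a closed, connected, orientable surface of genus at
least two, and $\varphi \colon F \to F$ is an orientation-preserving
diffeomorphism.  We write $M(\varphi)$ for its mapping torus and
$d_\cc(\varphi)$ for its translation distance in the curve complex.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Main}} (Bachman--Schleimer){\bf .}
{\em Every strongly irreducible Heegaard splitting $H$ of $M(\varphi)$
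satisfies $d_\cc(\varphi) \leq -\chi(H)$.}
\vspace{2mm}

The proof has two steps.  Move $H$ by a generic isotopy, starting with
a compressing disk on one side lying in a fibre, and ending with a
compressing disk on the other side lying in a fibre.  Since an
interval is connected, there is a moment when no level curve of $H$
bounds a compressing disk.  Then cut $H$, as it stands at that moment,
along level curves.  Crossing a piece moves us in the curve complex by
no more than that piece contributes to $-\chi(H)$.

The original proof compares the fibration with a sweep-out, using the
graphic of H.~Rubinstein and M.~Scharlemann~\cite{RS}.  It labels the
regions of the graphic and organizes the labels with Scharlemann's
no-nesting lemma~\cite{Sch}.  It then divides into two cases, the
harder of which requires locating a vertex of the graphic and
examining four configurations of two saddles.  Both cases rely on a
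surgery argument \cite[Lemma~4.2]{BS} to follow a curve past
inessential saddles.  Analogous bounds for the distance of a Heegaard
splitting were proved, again with the graphic, by Scharlemann and
M.~Tomova~\cite{ST}, T.~Li~\cite{Li}, J.~Johnson~\cite{Joh10}, and
Johnson, Y.~Minsky and Y.~Moriah~\cite{JMM}.  For open books,
Johnson~\cite{Joh11} uses thin position, flat surfaces and band moves
instead.

Several ideas below come from these papers.  From \cite{BS} we take
the labels, the plan of paying for distance with Euler characteristic
(compare K.~Hartshorn~\cite{Har}), and the observation that a level
set with two saddles cannot fill the fibre.  Li caps off the piece
containing two saddles and sorts the outcomes by Euler characteristic.
He also uses connectedness of the surface to carry a curve from one
saddle to the next.  The neighborhoods of a singular level set in the
two surfaces are compared in \cite{JMM}.  Isotopies dictated by
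compressing disks, rather than by a sweep-out, appear in \cite{Bac}
and \cite{Joh11}.

The saving here comes from Proposition~\ref{Count}, a single count
that applies at every moment of a generic isotopy, including the
exceptional ones.  Thus we never ask which moment has been found, and
we never simplify the surface afterwards.  A loop that winds around the
bundle replaces the surgery argument, and a short homology computation
replaces the list of configurations.  No result of \cite{BS} is
assumed.  Apart from elementary facts about curves and isotopies, we
quote only general position for a path of functions.

Section~\ref{Background} fixes notation.  The count is in
Section~\ref{Intersections} and the labels are in
Section~\ref{Labels}.  Section~\ref{Proof} combines them and closes
with some remarks.

\section{Background material}
\label{Background}

All manifolds and maps are smooth.

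\subsection{The curve complex}

A simple closed curve in a surface is {\em essential} if it bounds no
disk there.  Recall that a null-homotopic simple closed curve bounds a
disk, and that homotopic essential simple closed curves are
isotopic~\cite{Eps}.  The vertices of the {\em curve complex} $\cc(F)$
are the isotopy classes of essential simple closed curves in $F$.  Two
vertices are adjacent if they have disjoint representatives, and
$d_\cc$ is the resulting path metric.  The {\em translation distance}
$d_\cc(\varphi)$ is the minimum of $d_\cc(\alpha, \varphi(\alpha))$
over all vertices $\alpha$.

\subsection{Heegaard splittings}

A {\em Heegaard splitting} of a closed, orientable three-manifold $M$
is a surface $H$ dividing $M$ into two handlebodies $V$ and $W$.  The
map $\pi_1(H) \to \pi_1(M)$ is then onto.  A properly embedded disk in
$V$ or $W$ is {\em essential} if its boundary is essential in $H$.
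Following A.~Casson and C.~Gordon~\cite{CG}, we call $H$ {\em strongly
irreducible} if the boundary of each essential disk in $V$ meets the
boundary of each essential disk in $W$.

\subsection{Surface bundles}

Let $M = M(\varphi)$ be the quotient of $F \times \RR$ by the map
$\tau(x, s) = (\varphi^{-1}(x), s + 1)$.  The second coordinate, or
{\em height}, descends to the bundle map $\pi \colon M \to S^1 =
\RR/\ZZ$, with {\em fibres} $F(\theta) = \pi^{-1}(\theta)$.  The
translations $(x, s) \mapsto (x, s + u)$ descend to a flow $\Phi_u$ on
$M$.  Let $\rho \colon F \times \RR \to F$ be the projection, and note
that $\varphi \circ \rho \circ \tau = \rho$.

A {\em level curve} of a closed surface $S \subset M$ is a component
of $S \cap F(\theta)$, where $\theta$ is a regular value of $\pi|S$.

\subsection{General position}

We use two standard facts about a closed, connected three-manifold
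\cite[Chapter~8]{Hir}.  An isotopy of a compact submanifold extends to
an ambient isotopy, and any two embedded two-disks are ambient
isotopic.

\begin{define}
A map from a closed surface to $S^1$ is {\em nearly Morse} if each
critical point has local form $c \pm x^2 \pm y^2$ or $c \pm x^2 +
y^3$, and no level set contains more than two critical points.
\end{define}

Such a map has finitely many critical points.  Each component $\Gamma$
of a level set is a point or a finite graph.  The vertices of such a
graph have valence two, except for at most two saddles of valence
four.  Hence
\begin{equation}
\label{Small}
\chi(\Gamma) \geq -2.
\end{equation}

\begin{theorem}[Cerf]
\label{Generic}
Any smooth path $f_t$, $t \in [0,1]$, of maps from a closed surface to
$S^1$ can be $C^\infty$-approximated by a smooth path of nearly Morse
maps.
\end{theorem}

See \cite{Cerf}, or \cite[Section~2]{GK} for circle-valued maps.  The
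statement is a dimension count in the multijet transversality theorem.
A critical point of any other type imposes at least four conditions on
the three variables $(p, t)$.  Three critical points with a common
value impose eight conditions on the seven variables $(p_1, p_2, p_3,
t)$.

\section{Analyzing intersections}
\label{Intersections}

This section makes no reference to Heegaard splittings.

\begin{proposition}
\label{Count}
Let $S \subset M$ be a closed, connected, orientable surface with
$\chi(S) < 0$.  Suppose that
\begin{itemize}
\item[(a)] $\pi|S$ is nearly Morse,
\item[(b)] $\pi|S$ is not null-homotopic, and
\item[(c)] every level curve that is essential in $S$ is essential in
its fibre.
\end{itemize}
Then $d_\cc(\varphi) \leq -\chi(S)$.
\end{proposition}

\subsection{Cutting into pieces}

Around each critical value $\theta$ of $\pi|S$ take the {\em slab}
$\pi^{-1}[\theta - \epsilon, \theta + \epsilon] \cong F \times [\theta
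- \epsilon, \theta + \epsilon]$, with $\epsilon$ so small that the
slabs are disjoint.  The fibres bounding the slabs cut $S$ into {\em
pieces}, whose boundary curves we call {\em cuffs}.  The pieces
outside the slabs are annuli, and each piece in the slab around
$\theta$ meets $F(\theta)$.

Choose disjoint regular neighborhoods $N(\Gamma) \subset F(\theta)$ of
the components $\Gamma$ of $S \cap F(\theta)$.  By compactness, after
shrinking $\epsilon$ we have:
\begin{itemize}
\item[$(*)$] Each piece in the slab around $\theta$ contains exactly
one $\Gamma$, and projects into the interior of $N(\Gamma)$.
\end{itemize}

Call a cuff {\em essential} if it is essential in $S$, and {\em
trivial} otherwise.  By (b) there is a loop $\lambda$ in $S$ on which
$\pi$ has positive degree.  The disks in $S$ bounded by trivial cuffs
are nested or disjoint.  So we may homotope $\lambda$ off all of them,
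and make it transverse to the remaining cuffs.  Since $\lambda$ meets
every fibre, there is at least one essential cuff.

Let $P$ be a piece with an essential cuff.  A disk in $S$ bounded by a
trivial cuff of $P$ cannot contain $P$, so it caps $P$ off.  Let $\hP$
be the union of $P$ with all these disks.  The surfaces $\hP$ are
exactly the components of $S$ cut along the essential cuffs.  Thus
\begin{equation}
\label{Sum}
\chi(\hP) \leq 0
\qquad \text{and} \qquad
\sum_P \chi(\hP) = \chi(S).
\end{equation}

Each $\hP$ lifts to $F \times \RR$, since $P$ does.  We use the same
terms for the lifts of slabs, pieces and cuffs.  By (c), essential
cuffs $\alpha, \beta$ in $F \times \RR$ project to essential simple
closed curves in $F$.  Put $d(\alpha, \beta) = d_\cc(\rho(\alpha),
\rho(\beta))$.

\subsection{Crossing one piece}

\begin{lemma}
\label{Piece}
If $\alpha$ and $\beta$ are essential cuffs of a piece $P \subset F
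\times \RR$, then $d(\alpha, \beta) \leq -\chi(\hP)$.
\end{lemma}

\begin{proof}
We may assume $\alpha \neq \beta$.  If $\chi(\hP) = 0$ then $\hP$ is
an annulus, so $\rho(\alpha)$ and $\rho(\beta)$ are homotopic and
$d(\alpha, \beta) = 0$.

Otherwise $P$ lies in a slab.  Take $\Gamma \subset P$ as in $(*)$,
and regard $N(\Gamma)$ as a subsurface of $F$ by means of $\rho$.  Let
$Q$ be the union of $N(\Gamma)$ with those of its complementary
components that are disks.  Adding a disk raises the Euler
characteristic, and $\chi(N(\Gamma)) \geq -2 \geq \chi(F)$ by
\eqref{Small}.  So $Q \neq F$.  Every component of $\bdy Q$ is
essential in $F$: a disk bounded by one would either contain $Q$, and
hence $\rho(\alpha)$, or be among the disks already added.  Since
$\rho(\alpha)$ and $\rho(\beta)$ both miss $\bdy Q$, we have
$d(\alpha, \beta) \leq 2$.

This leaves the case $\chi(\hP) = -1$, in which $\hP$ is a pair of
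pants.  Two of its three boundary curves lie in the same boundary
fibre of the slab, and so have disjoint projections.  As $P$ is
planar, $H_1(P)$ is generated by these two curves and the trivial
cuffs.  The map $\rho_* \colon H_1(P) \to H_1(Q)$ is onto, because $P$
contains $\Gamma$.  It kills each trivial cuff, because the projection
of such a cuff bounds a disk in $F$, and that disk lies in $Q$ as
$\bdy Q$ is essential.  So $H_1(Q)$ is generated by two disjoint
curves.  It therefore has rank at most two and zero intersection form,
and $Q$ is an annulus or a pair of pants.  Hence $\rho(\alpha)$ and
$\rho(\beta)$ are parallel to components of $\bdy Q$, and $d(\alpha,
\beta) \leq 1$.
\end{proof}

\subsection{Going around the bundle}

\begin{proof}[Proof of Proposition~\ref{Count}]
Let the {\em weight} $w(X)$ of a slab $X$ be the sum of $-\chi(\hP)$
over the pieces $P \subset X$ having an essential cuff.  By
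\eqref{Sum} the weights of the slabs in $M$ add up to $-\chi(S) > 0$.
Suppose that $n$ of them have positive weight.  List the lifts of
these in order of height as $X_i$, $i \in \ZZ$, so that $X_{i+n} =
\tau(X_i)$.

Along a lift of $\lambda$ the height runs from $-\infty$ to $+\infty$.
So, for $i = 1, \ldots, n$, this lift has a subarc that starts on the
top of $X_i$, ends on the bottom of $X_{i+1}$, and otherwise lies
between the two.  Let $\beta_i$ and $\alpha_{i+1}$ be the cuffs on
which it starts and ends.  The subarc meets only essential cuffs, and
passes only through pieces with $\chi(\hP) = 0$.  By
Lemma~\ref{Piece},
$$d(\beta_i, \alpha_{i+1}) = 0.$$

Put $\alpha_1 = \tau^{-1}(\alpha_{n+1})$.  Now $\alpha_i$ and
$\beta_i$ are essential cuffs of pieces in $X_i$, for $i = 1, \ldots,
n$.  If they belong to the same piece, then $d(\alpha_i, \beta_i) \leq
w(X_i)$ by Lemma~\ref{Piece}.  If not, their projections are disjoint
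by $(*)$, and $d(\alpha_i, \beta_i) \leq 1 \leq w(X_i)$.  Since
$\rho(\alpha_1) = \varphi(\rho(\alpha_{n+1}))$, we conclude that
\[
d_\cc(\varphi) \leq d(\alpha_1, \alpha_{n+1})
\leq \sum_{i=1}^n w(X_i) = -\chi(S). \qedhere
\]
\end{proof}

\section{Positions and their labellings}
\label{Labels}

Let $H \subset M$ be a strongly irreducible splitting, with
handlebodies $V$ and $W$.  The group $\pi_1(H)$ maps onto $\pi_1(M)$,
which contains $\pi_1(F)$ and maps onto $\pi_1(S^1)$.  So $H$ has
genus at least two, and $\pi|H$ is not null-homotopic.

A {\em position} of $H$ is an embedding $e \colon H \to M$ isotopic to
the inclusion.  We use $e$ to regard the level curves of $e(H)$ as
curves in $H$.

\begin{define}
A position has the label \lab{V} if one of its level curves bounds an
essential disk in $V$.  The label \lab{W} is defined in the same way.
\end{define}

\begin{lemma}
\label{Facts}
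The labels have the following properties.
\begin{enumerate}
\item Having a given label is a $C^1$-open condition.
\item No position has both labels.
\item Each label is carried by some position.
\item If $e$ has no label, then $e(H)$ satisfies hypothesis
{\rm (c)} of Proposition~\ref{Count}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under a $C^1$-small change of $e$, a regular value of $\pi \circ
e$ stays regular and its preimage moves by an isotopy of $H$.

(2) Two level curves are disjoint or equal, and so can be made
disjoint by an isotopy of one of them in $H$.  Now apply strong
irreducibility.

(3) Take an essential disk $D$ in $V$, or in $W$, and enlarge it
slightly so that it crosses $H$ transversely along $\bdy D$.  An
ambient isotopy carries the enlarged disk into a fibre.  In the
resulting position every nearby fibre meets $H$ in a curve isotopic to
$\bdy D$.  By Sard's theorem, one of these fibres lies over a regular
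value.

(4) Extend $e$ to a diffeomorphism of $M$, and use it to identify $H$
with $e(H)$.  Suppose that a level curve $\gamma$ is essential in $H$
and bounds a disk $D$ in its fibre.  Taking $D$ innermost, we may
assume that the other curves of $D \cap H$ bound disks in $H$.  These
disks miss $\gamma$, and are nested or disjoint.  Cut $D$ along $H$
and let $R$ be the component containing $\gamma$.  It is a planar
surface, properly embedded in $V$, say.  Cap off the curves of $\bdy R
- \gamma$ with their disks in $H$, and push these disks into $V$,
inner ones further than outer ones.  The result is a properly embedded
disk in $V$ with boundary $\gamma$.  So $e$ has a label.
\end{proof}

\section{Proof of the main theorem}
\label{Proof}

\begin{theorem}[Bachman--Schleimer]
\label{Main}
Every strongly irreducible Heegaard splitting $H$ of $M(\varphi)$
satisfies $d_\cc(\varphi) \leq -\chi(H)$.
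\end{theorem}

\begin{proof}
By Lemma~\ref{Facts}(3) there is a smooth path of positions $e_t$, $t
\in [0,1]$, with $e_0$ labelled \lab{V} and $e_1$ labelled \lab{W}.
By Theorem~\ref{Generic} there is an arbitrarily small smooth path of
functions $u_t \colon H \to \RR$ such that every $\pi \circ e_t + u_t$
is nearly Morse.  Define
$$e'_t(p) = \Phi_{u_t(p)}(e_t(p)),
\qquad \text{so that} \qquad
\pi \circ e'_t = \pi \circ e_t + u_t.$$
When the $u_t$ are small enough, each $e'_t$ is a position.  By
Lemma~\ref{Facts}(1), we may also assume that $e'_0$ and $e'_1$ keep
the labels of $e_0$ and $e_1$.

The times with label \lab{V} and the times with label \lab{W} form two
nonempty subsets of $[0,1]$.  These are open and disjoint, by
Lemma~\ref{Facts}(1) and (2).  So some $e'_t$ has no label.  The
surface $S = e'_t(H)$ satisfies hypothesis (a) of
Proposition~\ref{Count} by construction.  It has $\chi(S) < 0$ and
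satisfies (b) because it is isotopic to $H$, and it satisfies (c) by
Lemma~\ref{Facts}(4).  Therefore $d_\cc(\varphi) \leq -\chi(S) =
-\chi(H)$.
\end{proof}

We close with two by-products of the argument and a question.

\begin{remark}
The handlebodies were used only to supply an essential disk on each
side, to see that $\chi(H) < 0$, and to verify (b).  So the same bound
holds for any closed, connected, separating surface of genus at least
two that satisfies (b), compresses to both sides, and has no disjoint
pair of compressing disks on opposite sides.
\end{remark}

\begin{remark}
A closed, orientable, incompressible surface $G \subset M$ is
$\pi_1$-injective, so it satisfies (c) in every position.  If $G$ is
connected, $\chi(G) < 0$, and $\pi|G$ is not null-homotopic, then a
small perturbation and Proposition~\ref{Count} give $d_\cc(\varphi)
\leq -\chi(G)$.  This is the inequality of \cite[Theorem~3.1]{BS},
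obtained here without first isotoping $G$ to have only saddle
tangencies.
\end{remark}

\begin{question}
Hypothesis (a) serves only to give finitely many critical values,
level sets that are finite graphs, and the inequality \eqref{Small}.
Can Proposition~\ref{Count} be proved as simply without it?  That
would remove Theorem~\ref{Generic} from the argument as well.
\end{question}

\end{document}
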